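\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\est}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of discreteness and completeness\\ for interior transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Robbiano's results that interior transmission eigenvalues are discrete and that the generalized eigenfunctions are complete, for a complex index of refraction different from $1$ on the boundary. We invert the system from $H^2_0\oplus L^2$ to $L^2\oplus H^{-2}$, where the required estimate comes from one test function in a half-space. No pseudo-differential calculus or regularity theory is needed, and a continuous index on a $C^2$ domain of $\R^d$ is enough. The counting function is bounded by $Ct^d$.

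Completeness is proved when the index takes its values in a sector of opening less than $2\pi/d$. This contains the original statement for $d\le4$ and, in every dimension, all the cases reached by the original proof. For $d\ge5$ the original statement allows wider sectors. We do not prove those cases, and we explain why the original argument does not prove them either.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper simplifies the proof of the spectral theorems of Robbiano~\cite{Ro13} for the interior transmission problem. Given a bounded domain $\Omega\subset\R^d$ and a complex index of refraction $n(x)$, a number $k\ne0$ is a transmission eigenvalue when the system
\[
\left\{\begin{array}{ll}
\Delta w+k^2nw=0,\quad \Delta v+k^2v=0&\text{in }\Omega,\\
w=v,\quad \partial_\nu w=\partial_\nu v&\text{on }\partial\Omega
\end{array}\right.
\]
has a nontrivial solution. Put $m=n-1$. The unknowns $u=w-v$ and $k^2v$, the second again written $v$, satisfy
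\begin{equation}\label{ite}
\left\{\begin{array}{ll}
(\Delta+k^2n)u+mv=0,\quad (\Delta+k^2)v=0&\text{in }\Omega,\\
u=\partial_\nu u=0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
The difficulty is that $u$ carries two boundary conditions and $v$ carries none.

For a real index, existence of eigenvalues goes back to P\"aiv\"arinta and Sylvester~\cite{PS08}, and existence of infinitely many to Cakoni, Gintides and Haddar~\cite{CGH10}. Sylvester~\cite{Sy12} obtained discreteness from a coercivity condition on $m$ near the boundary. Kirsch~\cite{Ki16} gave a more elementary proof of this by an inf-sup condition; see also Nguyen and Nguyen~\cite{NN17}. These arguments do not give completeness, which calls for resolvent bounds in many complex directions.

Robbiano~\cite{Ro13} obtained such bounds for smooth complex $n$. He computes the traces of $v$ by semi-classical pseudo-differential calculus, and proves a smoothing theorem to show that a power of the resolvent is Hilbert--Schmidt. Independently, Bl\aa sten and P\"aiv\"arinta~\cite{BP13} proved completeness for smooth $m>0$ by applying the theory of Agranovich and Vishik~\cite{AV64} to a fourth order equation. This reduction divides by $m$ throughout $\Omega$, so it excludes cavities. For real coefficients of finite regularity, completeness and the Weyl law were derived from an $L^p$ regularity theory by Nguyen and Nguyen~\cite{NN21} under a complementing condition, and by Fornerod and Nguyen~\cite{FN23} for equal principal parts, as in~\eqref{ite}.

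Our tools are known ones. The weak formulation on $H^2_0\oplus L^2$ is the one used by Kirsch~\cite{Ki16}, and the duality argument for existence follows \cite{Sy12,Ro13}. Freezing coefficients with a large parameter is the method of~\cite{AV64}, and the half-space test function comes from the classical Wiener--Hopf factorization (see~\cite{Es81}). The last step, by a determinant and the Phragm\'en--Lindel\"of principle, is the scheme of Keldysh and Carleman (see \cite[XI.9]{DS63}), applied to transmission eigenvalues in~\cite{BP13}. What we add is that, in Kirsch's spaces, a single elementary estimate holds in all the required directions with no sign condition on $m$, and that this estimate is sufficient for all the spectral conclusions.

\subsection{Results}

Throughout, $\Omega$ is a bounded domain with $C^2$ boundary, $n:\overline\Omega\to\C$ is continuous, and
\[
n\neq0\ \text{ on }\overline\Omega,\qquad m=n-1\ne0\ \text{ on }\partial\Omega .
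\]
As in~\cite{Ro13}, where $\Omega$ and $n$ are $C^\infty$, we use the closed cone
\[
C_e=\{-\lambda\,\overline{n(x)}:\ \lambda\ge0,\ x\in\overline\Omega\}.
\]
Call $\mu\in\C$, $|\mu|=1$, \emph{admissible} if $\mu\notin C_e\cup(-\infty,0]$. Equivalently, neither $\mu$ nor any $\mu n(x)$ lies in $(-\infty,0]$. If $C_e\ne\C$, the complement of $C_e$ is a nonempty open cone, so admissible directions exist.

We write $\|\cdot\|$ for the $L^2$ norm and $H^{-2}$ for the dual of $H^2_0$. Set
\begin{gather*}
X=H^2_0(\Omega)\oplus L^2(\Omega),\qquad Y=L^2(\Omega)\oplus H^{-2}(\Omega),\\
\D=H^2_0(\Omega)\oplus\{v\in L^2(\Omega):\Delta v\in L^2(\Omega)\},
\end{gather*}
where $\D$ has the norm $\|u\|_{H^2}+\|v\|+\|\Delta v\|$. For $z\in\C$ define the bounded operator
\[
B_z:X\to Y,\qquad B_z(u,v)=\Big(\frac1n\Delta u-zu+\frac mn v,\ \Delta v-zv\Big).
\]
System~\eqref{ite} reads $B_{-k^2}(u,v)=0$.

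\begin{theorem}\label{th:exist}
Suppose $C_e\neq\C$ and let $\mu$ be admissible. There are $r_0,C>0$ such that, for $z=r\mu$ with $r\ge r_0$, the operator $B_z:X\to Y$ is invertible and
\[
\|B_z^{-1}\|_{Y\to X}\le C .
\]
For every $z\in\C$ at which $B_z:X\to Y$ is invertible, $B_z$ restricts to an isomorphism from $\D$ onto $L^2(\Omega)\oplus L^2(\Omega)$.
\end{theorem}

In the next three theorems $C_e\ne\C$, the number $z$ is any point at which $B_z:X\to Y$ is invertible, and $R_z$ is the restriction of $B_z^{-1}$ to $H^2(\Omega)\oplus L^2(\Omega)$.

\begin{theorem}\label{th:comp}
The operator $R_z$ is compact on $H^2(\Omega)\oplus L^2(\Omega)$. Its nonzero spectrum consists of isolated eigenvalues $\lambda$, whose generalized eigenspaces $E_\lambda$ are finite dimensional and contained in $\D$. The transmission eigenvalues are the $k\ne0$ with $-k^2=z+1/\lambda$ for such a $\lambda$, so they form a discrete set.
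\end{theorem}

\begin{theorem}\label{th:dense}
Suppose that $C_e$ lies in a closed sector of opening $\theta<2\pi/d$. Then $R_z$ has infinitely many eigenvalues, and the span of the spaces $E_\lambda$ is dense in $\D$.
\end{theorem}

\begin{remark}\label{rem:angle}
Theorem~3 of \cite{Ro13} is stated for $\theta<\min(\pi/2,2\pi/p)$, where $p$ is an integer with $4p>d$. For $d\le4$ we have $\pi/2\le2\pi/d$, so Theorem~\ref{th:dense} contains that statement, and it allows wider sectors when $d\le3$.

For $d\ge5$, \emph{the range $2\pi/d\le\theta<\min(\pi/2,2\pi/p)$ is not proved here}, and we do not know whether the conclusion holds in it. The proof in~\cite{Ro13} does not reach this range: it needs $\theta<\pi/(2p)$, which is more restrictive than our hypothesis in every dimension. See Section~\ref{sub:angle}.
\end{remark}

Let $N(t)=\sum_{|\lambda|^{-1}\le t^2}\dim E_\lambda$.

\begin{theorem}\label{th:count}
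There is $C>0$ such that $N(t)\le Ct^d$ for all $t>0$.
\end{theorem}

\begin{remark}
Theorems~\ref{th:exist}, \ref{th:comp} and~\ref{th:count} contain Theorems~1, 2 and~4 of~\cite{Ro13} in all dimensions. The bound there is $Ct^{d+4}$. For smooth data the exponent $d$ is known from later work, see~\cite{Ro16} and its references. The index $n_1+in_2/k$, also allowed in~\cite{Ro13}, is covered by Remark~\ref{rem:disp}. The Carleman and pseudospectral bounds of~\cite{Ro13} are separate results and are not discussed here.
\end{remark}

The choice of spaces is what makes the proof short. The inclusion $J:X\to Y$ is an embedding across two derivatives in \emph{each} component. So once $B_z$ is inverted, the compactness and the singular values of $B_z^{-1}J$ come from $J$ alone, and no regularity of $v$ has to be proved.

\subsection{Outline}

Section~\ref{sec:est} proves the only estimate on the equation that we need, first for constant coefficients and then in $\Omega$. Theorems~\ref{th:exist} and~\ref{th:comp} are deduced in Section~\ref{sec:exist}. In Section~\ref{sec:spec} one Fredholm determinant gives Theorems~\ref{th:dense} and~\ref{th:count}. Appendix~\ref{app} states the classical facts on determinants and entire functions used there.

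\section{A priori estimate}\label{sec:est}

For an open set $G\subset\R^d$ and $0<h\le1$, put
\[
\|u\|_{2,h}^2=\sum_{|\alpha|\le2}\|(h\partial)^\alpha u\|^2,\qquad
\|g\|_{-2,h}=\sup\{|\est{g,\varphi}|:\ \varphi\in H^2_0(G),\ \|\varphi\|_{2,h}\le1\}.
\]
The pairing is bilinear, and $\est{\Delta v,\varphi}=\int v\,\Delta\varphi$ for $v\in L^2(G)$. Let $X_h(G)$ be $H^2_0(G)\oplus L^2(G)$ with the norm $\|u\|_{2,h}+\|v\|$, and let $Y_h(G)$ be $L^2(G)\oplus H^{-2}(G)$ with the norm $\|f\|+\|g\|_{-2,h}$. The constants in $\lesssim$ and $\asymp$ do not depend on $h$. We study
\[
L_h(u,v)=\big((h^2\Delta-a)u+cv,\ (h^2\Delta-b)v\big).
\]

\begin{theorem}\label{th:est}
Let $a,b,c$ be continuous on $\overline\Omega$. Suppose that $a$ and $b$ take no value in $(-\infty,0]$ and that $c\neq0$ on $\partial\Omega$. Then, for all small $h$ and all $(u,v)\in X_h(\Omega)$,
\begin{equation}\label{est}
\|(u,v)\|_{X_h}\lesssim\|L_h(u,v)\|_{Y_h}.
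\end{equation}
\end{theorem}

\subsection{Constant coefficients}

\begin{lemma}\label{lem:model}
Let $a,b\in\C\setminus(-\infty,0]$ and $c\in\C$. Then \eqref{est} holds on $G=\R^d$ for $0<h\le1$. If $c\neq0$, it also holds on $G=\R^d_+=\{x_d>0\}$.
\end{lemma}

\begin{proof}
The dilation $x\mapsto x/h$ multiplies all the norms by the same factor, so we take $h=1$ and drop the index $h$. Write $(f,g)=L(u,v)$ and $\est\xi^2=1+|\xi|^2$. The hypothesis on $a,b$ gives
\begin{equation}\label{ell}
\big||\xi|^2+a\big|\asymp\big||\xi|^2+b\big|\asymp\est\xi^2 .
\end{equation}
On $\R^d$, Plancherel's theorem then yields $\|v\|\lesssim\|g\|_{-2}$ and $\|u\|_2\lesssim\|f-cv\|$, which proves~\eqref{est}.

On $\R^d_+$ we have
\[
cv=f-(\Delta-a)u,\qquad (\Delta-b)(\Delta-a)u=(\Delta-b)f-cg .
\]
Since $c\ne0$ and $\|(\Delta-b)f\|_{-2}\lesssim\|f\|$, it is enough to show that
\begin{equation}\label{fourth}
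\|u\|_2\lesssim\|(\Delta-b)(\Delta-a)u\|_{-2},\qquad u\in H^2_0(\R^d_+).
\end{equation}
By density we may assume $u\in C_0^\infty(\R^d_+)$, say $u=0$ for $x_d<\varepsilon$.

Write $\xi=(\xi',\xi_d)$. Let $\rho(\xi')$ and $\sigma(\xi')$ be the square roots of $|\xi'|^2+a$ and $|\xi'|^2+b$ with positive real part, and set
\[
A_\pm=(\rho\pm i\xi_d)(\sigma\pm i\xi_d),\qquad\text{so that}\quad A_+A_-=(|\xi|^2+a)(|\xi|^2+b).
\]
Clearly $|A_\pm|\lesssim\est\xi^2$, and then \eqref{ell} forces $|A_\pm|\asymp\est\xi^2$. Define the test function $\varphi$ by
\[
\hat\varphi=\frac{A_+\hat u}{\overline{A_-}}
=\frac{(\rho+i\xi_d)(\sigma+i\xi_d)}{(\bar\rho+i\xi_d)(\bar\sigma+i\xi_d)}\,\hat u .
\]
Then $\|\varphi\|_2\lesssim\|u\|_2$. For fixed $\xi'$, the numerator acts as a differential operator in $x_d$, and the two divisions act as convolutions in $x_d$ with $1_{t>0}e^{-\bar\rho t}$ and $1_{t>0}e^{-\bar\sigma t}$. All these operations preserve vanishing for $x_d<\varepsilon$. Hence $\varphi\in H^2_0(\R^d_+)$. With the unitary Fourier transform,
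\[
\|u\|_2^2\lesssim\int|A_+\hat u|^2d\xi=\int A_+A_-\hat u\,\overline{\hat\varphi}\,d\xi
=\est{(\Delta-b)(\Delta-a)u,\bar\varphi}
\lesssim\|(\Delta-b)(\Delta-a)u\|_{-2}\|u\|_2 .
\]
This proves \eqref{fourth}.
\end{proof}

\subsection{Estimate in $\Omega$}

\begin{proof}[Proof of Theorem~\ref{th:est}]
We first show that each $x_0\in\overline\Omega$ has a neighborhood in $\R^d$ such that \eqref{est} holds, for small $h$, when $(u,v)$ is supported in it.

Move $x_0$ to the origin. If $x_0\in\Omega$, take $G=\R^d$. If $x_0\in\partial\Omega$, rotate so that $\Omega$ is locally $\{x_d>\gamma(x')\}$, with $\gamma\in C^2$, $\gamma(0)=0$ and $\nabla\gamma(0)=0$. In that case use the coordinates $(x',x_d-\gamma(x'))$ and take $G=\R^d_+$. In both cases the coordinates preserve Lebesgue measure, $\Omega$ coincides with $G$ in a ball $\{|x|<2r_1\}$, and $\Delta$ becomes $\Delta+P$, where
\[
P=\sum_{j,l}\partial_j\,p_{jl}\,\partial_l,\qquad p_{jl}=p_{lj}\in C^1,\qquad p_{jl}(0)=0 .
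\]
For elements supported in $\{|x|<r_1\}$, the norms of $X_h(\Omega)$ and $X_h(G)$ are equivalent, uniformly in $h$. The same holds for $Y_h$, because test functions may be multiplied by a fixed cut-off supported in $\{|x|<2r_1\}$ and equal to $1$ on $\{|x|\le r_1\}$. So we can work in $G$.

For $r\le r_1$ and $\varphi\in H^2_0(G)$,
\[
\|h^2P\varphi\|_{L^2(G\cap\{|x|<r\})}\lesssim(r+h)\|\varphi\|_{2,h}.
\]
Let $(u,v)$ be supported in $\{|x|<r\}$. The last inequality bounds $\|h^2Pu\|$. It also gives $\|h^2Pv\|_{-2,h}\lesssim(r+h)\|v\|$, since $\est{Pv,\varphi}=\int v\,P\varphi$. Let $L_h^0$ be the operator of Lemma~\ref{lem:model} with the constants $a(x_0),b(x_0),c(x_0)$, and let $\omega$ be a common modulus of continuity of $a,b,c$. The lemma gives
\[
\|(u,v)\|_{X_h}\lesssim\|L_h^0(u,v)\|_{Y_h}\lesssim\|L_h(u,v)\|_{Y_h}+\big(r+h+\omega(r)\big)\|(u,v)\|_{X_h},
\]
with constants independent of $r$. For small $r$ and $h$ the last term is absorbed, which proves the local estimate.

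Now take finitely many $\chi_j\in C_0^\infty(\R^d)$, each supported in one of these neighborhoods, with $\sum\chi_j=1$ on $\overline\Omega$. The commutator $K_j=[h^2\Delta,\chi_j]=2h^2\nabla\chi_j\cdot\nabla+h^2(\Delta\chi_j)$ satisfies $\|K_ju\|\lesssim h\|u\|_{2,h}$. Its transpose is $-K_j$, so also $\|K_jv\|_{-2,h}\lesssim h\|v\|$. Multiplication by $\chi_j$ is uniformly bounded on $Y_h$. Therefore
\[
\|(u,v)\|_{X_h}\lesssim\sum_j\|L_h(\chi_ju,\chi_jv)\|_{Y_h}\lesssim\|L_h(u,v)\|_{Y_h}+h\|(u,v)\|_{X_h},
\]
and \eqref{est} follows for small $h$.
\end{proof}

\section{Existence and compactness}\label{sec:exist}

\subsection{Proof of Theorem~\ref{th:exist}}

Under the hypotheses of Theorem~\ref{th:est}, $L_h:X_h(\Omega)\to Y_h(\Omega)$ is invertible for small $h$. Indeed, \eqref{est} shows that it is injective with closed range. Suppose that $(v',u')\in L^2(\Omega)\oplus H^2_0(\Omega)$, the dual of $Y_h(\Omega)$, annihilates the range:
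\[
\int v'\big((h^2\Delta-a)u+cv\big)+\int v\,(h^2\Delta-b)u'=0\qquad\text{for all }(u,v)\in X .
\]
Taking first $u=0$ and then $v=0$ gives
\[
(h^2\Delta-b)u'+cv'=0,\qquad(h^2\Delta-a)v'=0 .
\]
This is the same system with $a$ and $b$ exchanged, so $u'=v'=0$ by Theorem~\ref{th:est}.

Let $\mu$ be admissible and $z=h^{-2}\mu$. The coefficients $a=\mu n$, $b=\mu$, $c=m$ satisfy the hypotheses of Theorem~\ref{th:est}, and
\begin{equation}\label{scale}
B_z(u,v)=(f,g)\iff L_h(h^{-2}u,v)=(nf,h^2g).
\end{equation}
Thus $B_z$ is invertible for small $h$. We have $h^2\|\varphi\|_{H^2}\le\|\varphi\|_{2,h}$ and, by duality, $\|h^2g\|_{-2,h}\le\|g\|_{H^{-2}}$. Hence
\[
\|u\|_{H^2}+\|v\|\le\|h^{-2}u\|_{2,h}+\|v\|\lesssim\|nf\|+\|h^2g\|_{-2,h}\lesssim\|f\|+\|g\|_{H^{-2}} .
\]
Finally, for any $z$, the equation $\Delta v=zv+g$ shows that $(u,v)\in\D$ exactly when $g\in L^2(\Omega)$. It also bounds $\|\Delta v\|$ by $|z|\|v\|+\|g\|$. This gives the last assertion.\qed

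\begin{remark}\label{rem:disp}
Let $n=n_1+in_2/k$ with $n_1,n_2$ real and continuous, $n_1\ne0$ on $\overline\Omega$ and $n_1\neq1$ on $\partial\Omega$. Take $z=-k^2=h^{-2}\mu$ with $\mu$ fixed and not real. Replacing $n_1$ by $n$ changes $L_h$ in \eqref{scale} by $O(h)$ in operator norm, so $B_z$ is invertible for large $|k|$. For such a $k$, the function $n$ satisfies our standing assumptions, and its cone $C_e$ has opening $O(1/|k|)$. So Theorems~\ref{th:comp}, \ref{th:dense} and~\ref{th:count} apply to $R_z$, with this fixed index, in every dimension.
\end{remark}

\subsection{Proof of Theorem~\ref{th:comp}}

The inclusion $H^2(\Omega)\to L^2(\Omega)$ is compact by Rellich's theorem. So is $L^2(\Omega)\to H^{-2}(\Omega)$, which is the transpose of $H^2_0(\Omega)\to L^2(\Omega)$. Thus $R_z$ is the compact inclusion $H^2(\Omega)\oplus L^2(\Omega)\to Y$ followed by the bounded map $B_z^{-1}:Y\to X\subset H^2(\Omega)\oplus L^2(\Omega)$. It is therefore compact, and the Riesz theory applies.

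For $\lambda\ne0$ we have $E_\lambda=R_zE_\lambda\subset\D\subset X$. So $R_z$ has the same nonzero eigenvalues and the same generalized eigenspaces as its restriction to $X$, which is the compact operator
\[
T=B_z^{-1}J:X\to X .
\]
The identity
\begin{equation}\label{res}
B_{z+\zeta}=B_z-\zeta J=B_z(I-\zeta T)
\end{equation}
shows that $B_{z+\zeta}$ has a nontrivial kernel when $1/\zeta$ is an eigenvalue of $T$, and is invertible otherwise.\qed

\section{Spectral results}\label{sec:spec}

We keep $z$ and $T=B_z^{-1}J$ fixed. The singular values $s_j$ and the facts (A1)--(A4) are recalled in Appendix~\ref{app}.

\begin{lemma}\label{lem:det}
There is an entire function $\delta$, with $\delta(0)=1$, that vanishes at $1/\lambda$ to order at least $\dim E_\lambda$ for each eigenvalue $\lambda\ne0$ of $T$, and satisfies
\[
|\delta(\zeta)|\le e^{C|\zeta|^{d/2}},\qquad
|\delta(\zeta)|\,\|(I-\zeta T)^{-1}\|_{X\to X}\le Ce^{C|\zeta|^{d/2}}\quad\text{if }\delta(\zeta)\neq0 .
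\]
\end{lemma}

\begin{proof}
Extend the elements of $H^2_0(\Omega)$ by zero to a cube, and truncate their Fourier series at frequency $\Lambda\ge1$. This approximates the inclusion $H^2_0(\Omega)\to L^2(\Omega)$ by an operator of rank $O(\Lambda^d)$, with error $O(\Lambda^{-2})$. Transposition does the same for $L^2(\Omega)\to H^{-2}(\Omega)$. Hence $T=T_1+T_2$, where $T_1$ has rank $O(\Lambda^d)$ and $T_2$ has norm $O(\Lambda^{-2})$. Then $T^d-T_2^d$ has rank $O(\Lambda^d)$ and $T_2^d$ has norm $O(\Lambda^{-2d})$. Consequently, for some $M$,
\begin{equation}\label{sing}
s_j(T^d)\le M^2j^{-2},\qquad j\ge1 .
\end{equation}
Put $\delta(\zeta)=\det(I-\zeta^dT^d)$. The assertion on the zeros follows from (A1), because $E_\lambda$ lies in the generalized eigenspace of $T^d$ for $\lambda^d$. Euler's product for $\sinh$ gives
\[
\prod_j\big(1+|\zeta|^ds_j(T^d)\big)\le\prod_j\big(1+M^2|\zeta|^dj^{-2}\big)\le e^{\pi M|\zeta|^{d/2}} .
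\]
Both bounds now follow from (A2) and the identity
\[
(I-\zeta T)^{-1}=(I+\zeta T+\dots+\zeta^{d-1}T^{d-1})(I-\zeta^dT^d)^{-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{th:dense} and~\ref{th:count}}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
Let $\mathcal E$ be the span of the $E_\lambda$, and let $\ell$ be a continuous linear form on $X$ that vanishes on $\mathcal E$. For $V\in Y$ consider, using \eqref{res},
\[
F(\zeta)=\ell\big(B_{z+\zeta}^{-1}V\big)=\ell\big((I-\zeta T)^{-1}B_z^{-1}V\big).
\]
This function is holomorphic away from the points $1/\lambda$, and its singularities there are removable. Indeed, the Riesz theory gives a decomposition $X=E_\lambda\oplus X'$ into closed $T$-invariant subspaces, with $T-\lambda$ invertible on $X'$, and $\ell$ vanishes on $E_\lambda$. So $F$ is entire. By Lemma~\ref{lem:det}, $\delta$ and $\delta F$ have order at most $d/2$. By (A3), so does $F$.

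By Theorem~\ref{th:exist}, $F$ is bounded on the half-line $\{-z+r\mu:r\ge0\}$ for each admissible $\mu$. The directions that are not admissible lie in the union of the point $-1$ and an arc of length $\theta<2\pi/d$. Hence finitely many of these half-lines cut the plane into sectors of opening less than $2\pi/d$. By (A4), $F$ is bounded on $\C$, so it is constant. Thus
\[
0=F'(0)=\ell\big(TB_z^{-1}V\big)\qquad\text{for all }V\in Y,
\]
that is, $\ell$ vanishes on $TX=B_z^{-1}JX$. This space is dense in $X$, because $JX$ is dense in $Y$. So $\ell=0$, and $\mathcal E$ is dense in $X$.

It follows that $\mathcal E$ is dense in $L^2(\Omega)\oplus L^2(\Omega)$. Now $B_z^{-1}$ is an isomorphism from this space onto $\D$, and it maps $\mathcal E$ into itself. Therefore $\mathcal E$ is dense in $\D$. Since each $E_\lambda$ is finite dimensional, there are infinitely many eigenvalues.
\end{proof}

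\begin{proof}[Proof of Theorem~\ref{th:count}]
By Lemma~\ref{lem:det}, $\delta$ has at least $N(t)$ zeros in $\{|\zeta|\le t^2\}$, counted with multiplicity. Jensen's formula gives
\[
N(t)\log2\le\max_{|\zeta|=2t^2}\log|\delta(\zeta)|\le Ct^d.\qedhere
\]
\end{proof}

\subsection{On the opening of the sector}\label{sub:angle}

This subsection justifies Remark~\ref{rem:angle} and is not used in the proofs.

In \cite{Ro13}, completeness is deduced from Proposition~4.2 of that paper, a version of \cite[Theorem~16.4]{Ag65}, applied to the Hilbert--Schmidt operator $R_z^p$ with $4p>d$. That proposition needs resolvent bounds on rays less than $\pi/2$ apart in the spectral variable of $R_z^p$, which is $\zeta^p$. The map $\zeta\mapsto\zeta^p$ turns a sector of opening $\theta$ into one of opening $p\theta$. So the argument requires $\theta<\pi/(2p)$, and $\pi/(2p)<2\pi/d$.

The angle $2\pi/d$ cannot be reached from such operator bounds alone, as a classical example shows. For $d\ge3$, let $S$ be the fractional integral
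\[
Sf(t)=\frac1{\Gamma(2/d)}\int_0^t(t-s)^{2/d-1}f(s)\,ds\qquad\text{on }L^2(0,1).
\]
Its power $S^p$ is the fractional integral of order $2p/d$, which is Hilbert--Schmidt when $4p>d$. In particular $S^d$ is the square of the Volterra operator. Hence $S$ satisfies \eqref{sing}, is injective, has dense range, and has spectrum $\{0\}$. Moreover
\[
(Sf|f)=\int_\R(i\xi)^{-2/d}|\hat f(\xi)|^2d\xi,
\]
so the numerical range of $S$ lies in $\{|\arg\zeta|\le\pi/d\}$. It follows that $S(I-\zeta S)^{-1}=O(1/|\zeta|)$ on every ray outside this sector, whose opening is $2\pi/d$. Yet $S$ has no eigenvector.

The operator $S$ is not the resolvent of a transmission problem, so it does not disprove the statement of~\cite{Ro13} for $d\ge5$. It shows that a proof in the remaining range would need information beyond the Hilbert--Schmidt property and the bounds on rays.

\appendix

\section{Determinants and entire functions}\label{app}

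The singular values of a compact operator $K$ on a Hilbert space are
\[
s_j(K)=\inf\{\|K-K'\|:\ \operatorname{rank}K'<j\}.
\]
Suppose that $\sum s_j(K)<\infty$. We use two facts from \cite[Section~IV.1 and Theorem~V.5.1]{GK69}.
\begin{itemize}
\item[(A1)] The function $\det(I-wK)=\prod_j(1-w\kappa_j)$ is entire in $w$. Here the $\kappa_j$ are the nonzero eigenvalues of $K$, repeated according to algebraic multiplicity.
\item[(A2)] We have $|\det(I-wK)|\le\prod_j(1+|w|s_j(K))$. If the determinant is not zero, then also
\[
|\det(I-wK)|\,\|(I-wK)^{-1}\|\le\prod_j\big(1+|w|s_j(K)\big).
\]
\end{itemize}
An entire function $F$ has order at most $\tau$ if $|F(\zeta)|\le C_\varepsilon\exp(|\zeta|^{\tau+\varepsilon})$ for every $\varepsilon>0$. We use two facts from \cite[Chapter~I]{Le64}.
\begin{itemize}
\item[(A3)] If $F$ and $\delta\not\equiv0$ are entire, and both $\delta$ and $\delta F$ have order at most $\tau$, then $F$ has order at most $\tau$.
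\item[(A4)] (Phragm\'en--Lindel\"of.) An entire function of order at most $\tau$ that is bounded on the two sides of a sector of opening less than $\pi/\tau$ is bounded in that sector.
\end{itemize}

\end{document}
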